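\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}

\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Syz}{\mathrm{Syz}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
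\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}

\begin{document}
\title{\large\textbf{A nonvanishing theorem for tautological sheaves on Hilbert schemes of points}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the structure sheaf of $\Hilb^n(\mathbb{A}^d)$ has nonzero higher cohomology for all large $d$ and all $n\geq d^2$. The same holds for every Schur functor of the tautological bundle whose weight is below a bound exponential in a power of $d$. Hence the Hilbert--Chow morphism has nonzero higher direct images, and the cohomological form of Zhou's conjecture, which is a theorem for surfaces, fails on every smooth projective variety of large dimension. The conjecture on Euler characteristics itself is not decided. The cohomology classes come from the obstruction theory of a nonreduced elementary component.
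\end{abstract}

\tableofcontents

\section{Introduction}
Let $X$ be a smooth quasi-projective variety of dimension $d$ over an algebraically closed field $\Bbbk$ of characteristic zero, and let
\[
\mu:\Hilb^n(X)\rightarrow \Sym^n(X)
\]
be the Hilbert--Chow morphism. A line bundle $L$ on $X$ gives a \emph{tautological sheaf} $L^{[n]}$ on $\Hilb^n(X)$, the vector bundle with fiber $H^0(L|_\Xi)$ at a subscheme $\Xi$. For projective $X$ with $d\geq 2$, Zhou's conjecture (\cite{WZ14}, in the form stated in \cite{Hu21}) asserts that
\begin{equation}\label{eq-zhou}
1+\sum_{n\geq1}\chi(\Lambda_{-u}K^{[n]},\Lambda_{-v}L^{[n]})Q^n=
\exp\Big(\sum_{r\geq1}\chi(\Lambda_{-u^r}K,\Lambda_{-v^r}L)\frac{Q^r}{r}\Big)
\end{equation}
for all line bundles $K$ and $L$, where $\Lambda_{-u}=\sum(-u)^k\wedge^k$. Hu \cite{Hu21} showed that the left side is governed by universal polynomials in Chern numbers, and reduced the conjecture to products of projective spaces. Together with \cite{Hu25}, where (\ref{eq-zhou}) is interpreted as a McKay correspondence, this proves it for threefolds modulo $Q^7$.

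For surfaces, (\ref{eq-zhou}) is the Euler characteristic of an isomorphism. Extending work of Scala \cite{Sca09}, Krug \cite[Theorem 1.2]{Kru18} proved that
\begin{equation}\label{eq-krug}
\mathrm{Ext}^*(\wedge^kK^{[n]},\wedge^lL^{[n]})\cong\bigoplus_j S^j\mathrm{Ext}^*(K,L)\otimes\wedge^{k-j}H^*(K^\vee)\otimes\wedge^{l-j}H^*(L)\otimes S^{n+j-k-l}H^*(\cO_X).
\end{equation}
We call (\ref{eq-krug}) the \emph{cohomological form} of Zhou's conjecture. Its case $k=l=0$ reflects the equality $R\mu_*\cO=\cO$. More generally, Haiman \cite{Hai02} showed that all tensor powers of $\cO^{[n]}$ on $\Hilb^n(\mathbb{A}^2)$ have no higher cohomology. Our main result says that these vanishing statements fail in large dimension. We write $S_\alpha$ for the Schur functor of a dominant weight $\alpha\in\mathbb{Z}^n$.

\begin{theorem}\label{thm-main}
There is an integer $d_0$ such that for each $d\geq d_0$ there is an integer $i=i(d)>0$ with
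\[
H^i\big(\Hilb^n(\mathbb{A}^d),\cO\big)\neq0\quad\mbox{for all } n\geq d^2.
\]
More generally, $H^i\big(\Hilb^n(\mathbb{A}^d),S_\alpha\cO^{[n]}\big)\neq0$ whenever $n\geq d^2$ and $\max_j|\alpha_j|\leq 2^{d^{1/5}}$.
\end{theorem}

In particular the ample bundle $\det\cO^{[n]}$ must be raised to a superpolynomial power before Serre vanishing sets in. For arbitrary varieties we obtain:

\begin{corollary}\label{cor-main}
Suppose $\dim X=d\geq d_0$.
\begin{enumerate}
\item[(i)] $R^{i(d)}\mu_*\sHom(\wedge^kK^{[n]},\wedge^lL^{[n]})\neq0$ for all $n\geq d^2$, all $0\leq k,l\leq n$ and all line bundles $K,L$.
\item[(ii)] If $X$ is projective and $n\geq d^2$, then (\ref{eq-krug}) fails for $k=l=n$ when $K^\vee\otimes L$ is a high power of an ample bundle.
\item[(iii)] If $X$ is an abelian variety, then (\ref{eq-krug}) fails for $k=l=0$ and some $n\leq d^2$.
\end{enumerate}
\end{corollary}

Many local pathologies of Hilbert schemes of points are known. They have \emph{elementary} components, which parametrize subschemes supported at one point \cite{IE78,Jel19}. They satisfy Murphy's law up to retraction \cite{Jel20} and have generically nonreduced components \cite{Jel24}. The smoothable component and the isospectral Hilbert scheme also have bad singularities \cite{Erc26,GM26}. Such results do not by themselves produce cohomology, since an extra component or a sheaf of nilpotents may contribute an acyclic sheaf. We know of no earlier example with $R^i\mu_*\cO\neq0$ and $i>0$.

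Here is the idea of the proof. The Hilbert scheme is cut out in a smooth variety by commutators. If the syzygies of these equations are negative enough along an $m$-dimensional projective component $Z$, they have cohomology in degree $m$, and this forces $H^{m-2}(\cO)\neq0$. We construct a component with a single nilpotent direction. In this direction there are two coordinates, $a_0$ and $a_T=\lambda a_0+\cdots$, where $\lambda$ is a rational function on $Z$. The equations include both $a_0^w=0$ and $a_T^w=0$, so the syzygy between them has the coefficient $\lambda^w$. We arrange that the zero divisor of $\lambda$ is big and that $w$ is exponential in a power of $d$. All other quantities in the argument are polynomial in $d$.

Three ingredients are borrowed. We encode equations by von Staudt configurations, as in the theorems of Mn\"ev and Vakil (see \cite{Vak06}). We recognize an elementary component by its trivial negative tangents, following \cite{IE78,Jel19}. We bound weights of cohomology by the local cohomology argument of Teleman \cite{Tel00}.

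Section \ref{sec-koszul} contains the criterion for nonvanishing. In Section \ref{sec-quadrics} we construct a system of quadrics, and in Section \ref{sec-component} we add general cubics to obtain the component $Z$. In Section \ref{sec-positivity} we prove the bigness statement and deduce the results above. The negative tangents are computed in Appendix \ref{sec-tnt}.

We end with two limitations. First, we do not disprove the numerical identity (\ref{eq-zhou}). Our classes lie in one cohomological degree, and we cannot exclude that they cancel against classes in other degrees. What we show is that (\ref{eq-zhou}) can hold in general only through such a cancellation. Second, our $d_0$ is very large, and the method says nothing about threefolds.

\section{Koszul homology along a projective component}\label{sec-koszul}
Let $V$ be a vector space of dimension $d$, let $S=\bigoplus S_j=\Sym\,V$, and let $\mathbb{A}^d=\mathrm{Spec}\,S$. Let $\cN$ be the moduli space of $n$-dimensional quotient modules of the tensor algebra of $V$ on which every $x\in V$ has trace zero. Like the noncommutative Hilbert scheme \cite{Rei05}, it is the free GIT quotient of the space of tuples of matrices with a cyclic vector. So it is smooth, and projective over an affine variety whose coordinate ring is generated by traces of words.

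Let $\cB$ be the tautological bundle on $\cN$. The commutators form a section $\mathsf{s}$ of $\cC=\sHom(\wedge^2V\otimes\cB,\cB)$. Its zero scheme $H$ satisfies $\Hilb^n(\mathbb{A}^d)\cong H\times\mathbb{A}^d$, and $\cO^{[n]}$ is the pullback of $\cB$. Let $\cK=\wedge^\bullet\cC^\vee$ be the Koszul complex of $\mathsf{s}$ and $\cH_1$ its first homology sheaf. Evaluation of syzygies gives a map $\cH_1\rightarrow\cC^\vee|_H$.

All these objects are $\GL(V)$-equivariant. The word \emph{degree} refers to the action of scalars, with $V$ in degree one. The \emph{weight} of a vector is its weight for the subgroup $\mathrm{diag}(z^2,z,\dots,z)$. Fix $r\geq0$ and a bundle $\cF=S_\alpha\cB$ with all $|\alpha_j|\leq r$.

\begin{lemma}\label{lem-weights}
All weights of $\mathbb{H}^*(\cN,\cK\otimes\cF)$ are at least $-d^2n^3-2rn^2$.
\end{lemma}
\begin{proof}
At a fixed point the weights of $\cB$ lie in $[0,2n]$. So the weights of $\mathcal{V}=\wedge^j\cC^\vee\otimes\cF$ at fixed points satisfy the stated bound. Traces of words have positive weight, so $\cN$ is stratified by its Bia{\l}ynicki-Birula cells. The cohomology of $\mathcal{V}$ with supports in a cell $\Sigma$ is computed from the groups
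\[
H^*(\Sigma,\mathcal{V}\otimes\det N_\Sigma\otimes\Sym^kN_\Sigma),\quad k\geq0
\]
(see \cite[\S2]{Tel00}). The cell is an affine bundle over a fixed component, and its fiber coordinates have positive weights. The normal bundle $N_\Sigma$ also has positive weights along this component. Hence the bound holds for all these groups.
\end{proof}

\begin{proposition}\label{prop-criterion}
Let $Z$ be a projective irreducible component of $H_{\mathrm{red}}$, of dimension $m$ and with dualizing sheaf $\omega_Z$. If $\Hom(\cH_1\otimes\cF,\omega_Z)$ has a weight greater than $d^2n^3+2rn^2$, then $H^{m-2}(H,\cF)\neq0$.
\end{proposition}
\begin{proof}
Put $\cK'=\tau_{\leq-1}(\cK\otimes\cF)$ and $\mathcal{G}=(\cH_1\otimes\cF)|_Z$. Choose a closed point $z\in Z$ on no other component. Local cohomology at $z$ of $\cO_H$-modules vanishes above degree $m$. So the first two maps in
\[
\mathbb{H}^{m-1}_z(\cK')\rightarrow H^m_z(\cH_1\otimes\cF)\rightarrow H^m_z(\mathcal{G})\rightarrow H^m(Z,\mathcal{G})
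\]
are surjective. The third is surjective because $Z\setminus\{z\}$ is not proper, so that $H^m(Z\setminus\{z\},\mathcal{G})=0$ by \cite{Kle67}. Therefore the equivariant map
\[
\mathbb{H}^{m-1}(\cN,\cK')\rightarrow H^m(Z,\mathcal{G})=\Hom(\mathcal{G},\omega_Z)^\vee
\]
is surjective, and its source has a weight below the bound of Lemma \ref{lem-weights}. Now use the exact sequence
$H^{m-2}(H,\cF)\rightarrow\mathbb{H}^{m-1}(\cN,\cK')\rightarrow\mathbb{H}^{m-1}(\cN,\cK\otimes\cF)$.
\end{proof}

\section{A system of quadrics}\label{sec-quadrics}
\subsection{The required properties}
For $T\geq1$ put $w=2^T$, $\Lambda=\Bbbk[[a_0,\dots,a_T]]$ and $\mathfrak{a}=(a_0^w,a_T^w)$. We shall construct a vector space $V_1$ of dimension $s$, distinct subspaces $P_1,\dots,P_T\subset V_1$ of dimension $p$, spaces of quadrics
\[
J^\circ\subset J=J^\circ\oplus\langle\gamma_1,\dots,\gamma_T\rangle\subset\Sym^2V_1,\qquad\kappa=\dim J,
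\]
and a linear map $\jmath:J^\circ\rightarrow\Sym^2V_1\otimes\Lambda$ which deforms the inclusion. For any $V=V_1\oplus V_2$ put
\[
R=S/(J),\qquad\Syz=\ker(V\otimes J^\circ\rightarrow S_3)\subset V_1\otimes J^\circ.
\]
For $\psi:J^\circ\rightarrow R_2$ define $\dd\psi:\Syz\rightarrow R_3$ by $\sum x_j\otimes q_j\mapsto\sum x_j\psi(q_j)$. We require:
\begin{enumerate}
\item[(Q1)] $VJ/VJ^\circ=\bigoplus_t(V/P_t)\gamma_t$.
\item[(Q2)] The multiplication $V\otimes J^\circ\otimes\Lambda/\mathfrak{a}\rightarrow S_3\otimes\Lambda/\mathfrak{a}$ defined by $\jmath$ has a free cokernel.
\end{enumerate}
By (Q2), the derivatives $\partial_i=(\partial\jmath/\partial a_i)|_{a=0}$ satisfy $\dd\partial_i=0$. Also $\Syz$ lifts to $V_1\otimes J^\circ\otimes\Lambda$ in such a way that the multiplication on it is
\begin{equation}\label{eq-rho}
a_0^w\rho_0+a_T^w\rho_1\pmod{\mathfrak{m}_\Lambda\mathfrak{a}},\qquad\rho_0,\rho_1:\Syz\rightarrow\Sym^3V_1.
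\end{equation}
For $x\in P_t$ write $x\gamma_t=\sum x_jq_j$ with $x_j\in V_1$ and $q_j\in J^\circ$, and put $h_{t,i}(x)=-\sum x_j\partial_i(q_j)\in R_3$. This is well defined since $\dd\partial_i=0$. We require further:
\begin{enumerate}
\item[(Q3)] For every nonzero quotient $Q$ of $J^\circ$, the image of $\Syz$ in $V_1\otimes Q$ has dimension greater than $p\dim Q$.
\item[(Q4)] If $\dd\psi=k_0\rho_0+k_1\rho_1$ in $\Hom(\Syz,R_3)$ with $k_j\in\Bbbk$, then $k_0=k_1=0$ and $\psi=\theta+\sum\dot a_i\partial_i$. Here $\dot a_i\in\Bbbk$, and $\theta\in\mathfrak{gl}(V)$ acts as a derivation.
\item[(Q5)] $h_{t,i}=0$ unless $i\in\{t-1,t\}$. The map $R_2\oplus\Bbbk^2\rightarrow\Hom(P_t,R_3)$ given by multiplication, $h_{t,t-1}$ and $h_{t,t}$ is injective.
\item[(Q6)] An element of $\GL(V)$ which preserves every $P_t$ preserves $J$. The orbit of each $P_t$ under the stabilizer of $J$ has at most $s^{2p}$ elements.
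\end{enumerate}

\begin{proposition}\label{prop-quadrics}
There is a constant $p\geq2$ such that for all large $T$ such data exist, with $s=O(T)$ and with $\kappa$ in any prescribed class modulo $p$.
\end{proposition}

\subsection{The construction}
\begin{construction}[A plane configuration]\label{cons-plane}
Let $E$ have basis $\be_1,\be_2,\be_3$, and put $\be_4=\be_1+\be_2+\be_3$ and $u=\be_1+\be_2$. We call $\be_1,\dots,\be_4$ the \emph{frame points} of the plane of lines in $E$. Choose affine coordinates $(\sx,\sy)$ on this plane, defined over $\mathbb{Q}$ and with origin $u$, whose axes contain no frame point.

We introduce finitely many points and lines over $\Lambda$, called \emph{objects}, and record incidences among them. The first objects are the frame points and the lines $\sx=a_i$. Each further object is the join or meet of two earlier ones that are distinct at $a=0$, and we record its incidence with both. Objects introduced at different steps count as different, even when they coincide. Every rational point or line can be reached from the frame in this way. Using finitely many such constants, one passes from the line $\sx=a$ to the line $\sx=a^2$ through
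\[
(a,a),\quad\{\sy=a\},\quad(1,a),\quad\{\sy=a\sx\},\quad(a,a^2),\quad\{\sy=a^2\},\quad(a^2,a^2).
\]

We distribute the steps among $T$ \emph{sites}. Site $t$ constructs its own copies of the constants, including the lines $\be_1\be_2$ and $\be_3\be_4$. It records that $\sx=a_t$ passes through the point at infinity of the $\sy$-axis, and site $1$ does the same for $\sx=a_0$. It constructs the line $\sy=a_t$, and performs the $t$-th squaring of $a_0$ and the $(T+1-t)$-th squaring of $a_T$. Finally, sites $T$ and $1$ record that $\sx=a_0^w$ and $\sx=a_T^w$, respectively, pass through $u$. These two incidences hold only modulo $\mathfrak{a}$.

Each site receives a set of \emph{cells}:
\begin{itemize}
\item one cell for each of its incidences, containing the two objects involved;
\item one \emph{special} cell, containing the lines $\sx=a_{t-1}$, $\sy=a_t$, $\be_1\be_2$ and $\be_3\be_4$;
\item two \emph{spare} cells, and further empty cells to give all sites the same number of cells.
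\end{itemize}
In addition the frame points are placed in every cell. Each other object lies only in cells of two consecutive sites.
\end{construction}

Two objects in a common cell are either incident modulo $\mathfrak{a}$, or distinct and nonincident at $a=0$. For the frame points this holds because, at $a=0$, every nonconstant object is an axis or a point on an axis. Therefore:
\begin{equation}\label{eq-pair}
\mbox{two objects in a common cell are made constant by one element of }\GL(E\otimes\Lambda/\mathfrak{a}).
\end{equation}

\begin{construction}[A subspace arrangement]\label{cons-arr}
Let $M=\bigoplus_\iota E\otimes\epsilon_\iota$, the sum over all cells. We regard objects as subspaces of $E$, taken at $a=0$ unless the argument $(a)$ is shown. Let $E_t\subset M$ be the summand of the special cell of site $t$, and $u_t\in E_t$ the copy of $u$. Number the non-spare cells consecutively, site by site.

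\emph{Members.} Each site $t$ has a list of subspaces of $M$, called its members. It contains all $\Pi\otimes\Sigma$ of the following kind. The space $\Sigma$ is spanned by some vectors $\epsilon_\iota$ and $\epsilon_\iota-\epsilon_{\iota'}$ with $\iota,\iota'$ non-spare cells of sites $t$ and $t+1$ (of site $T$ alone if $t=T$), or by $\epsilon_\iota$ for one spare cell of site $t$. The space $\Pi$ is $E$, or an object lying in all the cells involved. The list also contains the four subspaces $\bigoplus_\iota\Bbbk\be_j\otimes\epsilon_\iota$, the sum over the cells of all sites. Add copies of $E_t$ to the lists until the total number of members containing $u_t$ is independent of $t$. Then add at least one copy of $0$ to each list, so that all lists have the same length.

\emph{Pieces.} The pieces of site $t$ are the members $E\otimes\epsilon_\iota$ and $\Bbbk\be_j\otimes\epsilon_\iota$ for all its cells, and $E\otimes(\epsilon_\iota-\epsilon_{\iota+1})$ for its non-spare cells. For the very last cell use $\iota-1$ instead of $\iota+1$. We index the pieces in the same way at all sites, by \emph{piece types}.

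\emph{Labels.} A \emph{label type} is either the symbol $v$, or a position in the list together with a number $h\in\{1,2\}$. To every piece type and every label type $\sigma$ assign a set $\Delta_\sigma$ of three \emph{offsets}, all offsets being distinct powers $10^j$ with $j\geq1$. The number of types is independent of $T$. We take $T$ larger than ten times every offset, and add offsets to sites modulo $T$.

A \emph{label} is a pair $c=(t,\sigma)$ of a site and a label type. We write $v_t=(t,v)$ and call the other labels \emph{ordinary}, so each member has two ordinary labels. Let $L_c$ be the sum of the three spaces $E_{t+\delta}$, $\delta\in\Delta_\sigma$, and of the following spaces:
\begin{itemize}
\item for ordinary $c$, the corresponding member of site $t$ and the $h$-th spare cells of all sites;
\item for $c=v_t$, the piece of type $\tau$ of site $t+\delta$, for all piece types $\tau$ and all $\delta\in\Delta_\tau$.
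\end{itemize}
Put $L_{v_t}^+=L_{v_t}\oplus\Bbbk u_t$, and $L_c^+=L_c$ for ordinary $c$. Finally set
\[
V_1=M\oplus\bigoplus_c\Bbbk y_c,\quad J^\circ=\bigoplus_cy_cL_c,\quad\gamma_t=y_{v_t}u_t,\quad P_t=L_{v_t}\oplus\langle y_c:u_t\in L_c\rangle.
\]
Moving the objects gives direct summands $L_c(a)\subset M\otimes\Lambda$. We choose $\jmath$ to map a basis of $y_cL_c$ to a basis of $y_cL_c(a)$.
\end{construction}

Clearly $s=O(T)$, and $p=\dim P_t$ depends on neither $t$ nor $T$. Replacing a zero member by $\Bbbk\be_1\otimes\epsilon_\iota$, with $\iota$ the first spare cell of its site, raises $\kappa$ by one. So we can prescribe $\kappa$ modulo $p$.

\subsection{Verification of the properties}
A nonzero difference of two numbers, each an offset or zero, determines both numbers. This remains true modulo $T$ and up to an error less than $10$. We call this fact \emph{separation}. Call $L\subset M$ \emph{split} if it is a direct sum of subspaces supported on disjoint sets of cells, each set being a single cell or consisting of non-spare cells of two consecutive sites. All members and all $L_c^+$ are split.

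\begin{lemma}\label{lem-split}
\begin{enumerate}
\item[(i)] If $c',c''$ are the labels of a member contained in a split subspace $L$, then $(L+L_{c'})\cap(L+L_{c''})=L$.
\item[(ii)] Let $c=(t,\sigma)$ and $b\neq c$. For some $\delta\in\Delta_\sigma$ the space $E_{t+\delta}\cap L_b^+$ is zero or a frame point. In particular $L_c$ has dimension at least two modulo $L_b^+$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The labels $c'$ and $c''$ add two disjoint sets of cells to $L$, and no summand of $L$ touches both sets.

(ii) Let $b$ belong to site $t'$. A special cell meeting $L_b^+$ in anything else is at distance at most one from $t'+\delta'$, where $\delta'$ is zero or an offset used in $L_b$. If this happens for two of the cells $t+\delta$, separation shows that $b$ has type $\sigma$, and then $t'=t$.
\end{proof}

By (ii) the spaces $P_t$ are distinct.

\begin{lemma}\label{lem-forcing}
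Let $\Gamma$ be an Artin local $\Bbbk$-algebra and $M'\supset M$ a vector space. For the ordinary labels $c$, let $\widetilde L_c\subset M'\otimes\Gamma$ be direct summands lifting $L_c$, all of whose pairwise sums are direct summands. Then, up to an automorphism of $M'\otimes\Gamma$ congruent to the identity, $\widetilde L_c=L_c(a)$ for unique $a_i\in\mathfrak{m}_\Gamma$, and $a_0^w=a_T^w=0$.
\end{lemma}
\begin{proof}
For a member $F$ with labels $c',c''$, put $\widetilde F=\widetilde L_{c'}\cap\widetilde L_{c''}$. By Lemma \ref{lem-split}(i) this is a direct summand lifting $F$. We claim that $F\subset L_c$ implies $\widetilde F\subset\widetilde L_c$. By induction assume this modulo an ideal $\mathfrak{b}$ with $\mathfrak{m}_\Gamma\mathfrak{b}=0$. An element of $\widetilde F$ then differs from an element of $\widetilde L_c$ by some $x\in\mathfrak{b}\otimes M'$. Since the pairwise sums are direct summands, $x$ lies in $\mathfrak{b}\otimes(L_c+L_{c'})$ and in $\mathfrak{b}\otimes(L_c+L_{c''})$. So $x\in\mathfrak{b}\otimes L_c$, which proves the claim. Thus the lifts preserve inclusions among members, and by Nakayama's lemma they preserve sums.

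After an automorphism, the lifts of all $E\otimes\epsilon_\iota$ are constant. The lift of $E\otimes(\epsilon_\iota-\epsilon_{\iota+1})$ is the graph of an isomorphism between two cells, and we make these constant one after another. Any other member $E\otimes(\epsilon_\iota-\epsilon_{\iota'})$ is the intersection of $E\otimes\langle\epsilon_\iota,\epsilon_{\iota'}\rangle$ with a sum of consecutive differences. So its lift is constant too.

Let $\Pi$ be an object in two non-spare cells $\iota,\iota'$ of equal or consecutive sites. The lift of $\Pi\otimes(\epsilon_\iota-\epsilon_{\iota'})$ lies in $E\otimes(\epsilon_\iota-\epsilon_{\iota'})$ and in the sum of the lifts of $\Pi\otimes\epsilon_\iota$ and $\Pi\otimes\epsilon_{\iota'}$. Hence $\Pi$ has the same lift in both cells. We can now make the frame points constant in all cells. The result is a plane configuration over $\Gamma$ with all the recorded incidences. It is therefore the configuration of Construction \ref{cons-plane} for some $a_i$ with $a_0^w=a_T^w=0$, and it determines all $\widetilde L_c$. The $a_i$ are unique, being coordinates of lines relative to the frame.
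\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-quadrics}]
Put $M'=M\oplus V_2$. Everything is multigraded by the degrees in the variables $y_c$, and
\[
R=\bigoplus_\nu y^\nu\,\Sym(M'/L_\nu^+),\qquad L_\nu^+=\sum_{\nu_c>0}L_c^+.
\]

(Q1). The multigraded parts of $VJ^\circ$ are $y_cL_cM'$ and $y_cy_b(L_c+L_b)$, and those of $VJ$ are obtained by replacing $L$ with $L^+$. So it suffices that $u_t\in L_{v_t}+L_c^+$ with $c\neq v_t$ implies $u_t\in L_c$. This holds because $L_c^+$ is split and $L_{v_t}$ is supported far from site $t$.

(Q2). It suffices to make $L_c(a)$ and $L_b(a)$ constant over $\Lambda/\mathfrak{a}$ by one automorphism. We use automorphisms acting cell by cell, which preserve all sums of cells. An ordinary label involves at most one object, and $L_{v_t}(a)$ is constant. So assume that $c$ involves a nonconstant object $\Pi$.

Let $b$ be ordinary. If it involves no object, or an object sharing a cell with $\Pi$, apply (\ref{eq-pair}) in all cells. Otherwise treat the cells of the two objects separately. If $b=v_t$, at most one summand of $L_b$ touches a cell containing $\Pi$, and this summand involves at most a frame point. Apply (\ref{eq-pair}) in the cells of $\Pi$ and of this summand, and the identity elsewhere.

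(Q3). Filter $J^\circ$ by adding first the spaces $y_cL_c$ for ordinary $c$, and then basis vectors of the $y_{v_t}L_{v_t}$, one at a time. This filters $Q$. It suffices to prove the inequality for each nonzero graded part $Q'$, using syzygies among the quadrics added so far. If $Q'$ is a quotient of $y_cL_c$, the Koszul syzygies $\wedge^2L_c$ have an image of dimension at least $\frac12(\dim L_c-1)\dim Q'$, and $\dim L_c\geq3T$. In $L_{v_t}$ choose a basis of vectors $\ell$ that lie in the four members $\bigoplus_\iota\Bbbk\be_j\otimes\epsilon_\iota$. Each lies in $L_c$ for at least $T$ ordinary labels, and the syzygies $y_c\otimes y_{v_t}\ell-y_{v_t}\otimes y_c\ell$ have independent images. Both bounds suffice for large $T$.

(Q4). The maps $\rho_j$ and $\partial_i$ have multidegree zero. We treat the multihomogeneous components of $\psi$ separately.

In multidegree zero, $\psi(y_c\ell)=y_c\psi_c(\ell)$ with $\psi_c:L_c\rightarrow M'/L_c^+$. Over $\Bbbk[\eps]/(\eps^{w+1})$ put $a_0=k_0^{1/w}\eps$, $a_T=k_1^{1/w}\eps$, and $a_i=0$ otherwise. By (\ref{eq-rho}), the subspaces defined by $\jmath-\eps^w\psi$ satisfy the hypothesis of Lemma \ref{lem-forcing}. The parameters given by that lemma agree with ours modulo $\eps^2$, so $k_0=k_1=0$. Now apply the lemma over the dual numbers. After subtracting some $\theta+\sum\dot a_i\partial_i$ we have $\psi_c=0$ for all ordinary $c$. On a member contained in $L_{v_t}$, the values of $\psi_{v_t}$ then lie in $(L_{v_t}^++L_{c'})\cap(L_{v_t}^++L_{c''})=L_{v_t}^+$. So $\psi=0$.

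In the multidegree of $y_b$, we have $\psi(y_c\ell)=\psi_c(\ell)y_cy_b$ for linear functionals $\psi_c$ which agree on pairwise intersections. Apply Lemma \ref{lem-forcing} to the graphs of $\eps\psi_c$ in $M\oplus\Bbbk$. It shows that the $\psi_c$ with $c$ ordinary come from one functional on $M$. The same functional gives $\psi_{v_t}$, since $L_{v_t}$ is a sum of members. So $\psi$ is a derivation.

The remaining multidegrees are those of $y^\nu/y_c$ with $\nu_c=0$ and $|\nu|\leq2$. Here $\psi(y_c\ell)=y^\nu\psi_c(\ell)$, and $\psi$ vanishes on $y_bL_b$ for $b\neq c$. If $|\nu|=2$, then $\psi_c$ vanishes on all $L_c\cap L_b$, and these span $L_c$. If $|\nu|\leq1$, then $\ell\psi_c(\ell')=\ell'\psi_c(\ell)$ in $\Sym(M'/L_\nu^+)$. By Lemma \ref{lem-split}(ii), $\psi_c$ is multiplication by a fixed element $x$. So $\psi$ is the derivation $y_c\mapsto y^\nu x$.

(Q5). The map $h_{t,i}$ vanishes on $L_{v_t}$. It sends $y_c$ to $-y_cy_{v_t}\partial_{i,c}(u_t)$, where $\partial_{i,c}:L_c\rightarrow M/L_c$ is the derivative of $L_c(a)$. This can be nonzero only if the object of $c$ is a nonconstant line of the special cell of site $t$, and then $i\in\{t-1,t\}$.

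Suppose $(q,\dot a_{t-1},\dot a_t)$ lies in the kernel. The components of $q$ outside the multidegree of $y_{v_t}$ are killed by $P_t$. Those of degree two in the $y$'s vanish because $P_t$ contains some $y_c$. The others vanish by Lemma \ref{lem-split}(ii). So $q=y_{v_t}x$ with $x\in M'$. For each of the four lines $\Pi\subset E_t$ of the special cell, apply Lemma \ref{lem-split}(i) to $L_{v_t}^++\Pi$. It shows that, modulo this space, $x$ equals the displacement of $\Pi$ at $u_t$. The two constant lines give $x\in L_{v_t}^+$, that is, $q=0$. The two moving lines then give $\dot a_{t-1}=\dot a_t=0$.

(Q6). Let $c=(t,\sigma)$ and $\Delta_\sigma=\{\delta_1,\delta_2,\delta_3\}$. By separation, the supports of $L_{v_{t+\delta_1}}$ and $L_{v_{t+\delta_j}}$, for $j=2,3$, meet only near site $t+\delta_1+\delta_j$. Together with Lemma \ref{lem-split}(ii) this gives $\bigcap_jP_{t+\delta_j}=\Bbbk y_c$. Now let $\sigma$ be a piece type. The supports of the three spaces $L_{v_{t-\delta_j}}$ meet only near site $t$, where each of them is the piece of type $\sigma$. A label occurring in $P_{t-\delta_1}$ and $P_{t-\delta_j}$ belongs to a site near $t-\delta_1-\delta_j$, so no label occurs in all three. Hence $\bigcap_jP_{t-\delta_j}$ is this piece.

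So an automorphism preserving all $P_t$ preserves all lines $\Bbbk y_c$ and all pieces. It therefore acts on each cell by a scalar, the same on all non-spare cells. Such automorphisms form a torus $\mathbb{T}\subset\GL(V_1)$, which preserves $J$.

The stabilizer of $J$ preserves $V_1$, and the Lie algebra of its image in $\GL(V_1)$ is multigraded. By Lemma \ref{lem-split}(ii), and since no $y_by_c$ lies in $J$, this Lie algebra is concentrated in multidegree zero. It then preserves all $L_c^+$, hence all pieces. So the identity component is $\mathbb{T}$. Thus the stabilizer permutes the eigenspaces of $\mathbb{T}$, of which the one-dimensional ones are the $\Bbbk y_c$. It follows that it preserves $M$ and permutes the $L_c^+$. Each $P_t$ is a sum of at most $p$ spaces of the form $\Bbbk y_c$ or $L_c^+\cap L_b^+$, and there are at most $s^2$ such spaces.
\end{proof}

\section{A nonreduced elementary component}\label{sec-component}
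From now on $d$ is large and $T=\lfloor d^{1/4}\rfloor$. Take data from Proposition \ref{prop-quadrics} with $\kappa\equiv\binom{d+1}{2}+1\pmod p$, and let $\dim V=d$. Put
\[
e=\frac{\dim R_2+1}{p}\sim\frac{d^2}{2p},\qquad n=1+d+\dim R_2+e\leq d^2.
\]
The ring $R$ is graded by the degree in $V_2$. The part of degree two in $V_2$ is $\Sym^2V_2$ in $R_2$, and $V_1\otimes\Sym^2V_2$ in $R_3$. The rest of $R_2$ has dimension at most $sd$.

By (Q5) we have subspaces $W_t'=R_2\oplus\Bbbk h_{t,t-1}$ and $W_t''=R_2\oplus\Bbbk h_{t,t}$ of $\Hom(P_t,R_3)$, both of dimension $pe$. For $U\in\Hom(R_3,\Bbbk^e)$ let $\Phi_t'(U)$ and $\Phi_t''(U)$ be the determinants of the induced maps from $W_t'$ and $W_t''$ to $\Hom(P_t,\Bbbk^e)$.

\begin{lemma}\label{lem-generic}
\begin{enumerate}
\item[(i)] For general $U$, a map $h=\dd\psi-k_0\rho_0-k_1\rho_1:\Syz\rightarrow R_3$ with $Uh=0$ is zero.
\item[(ii)] The polynomials $\Phi_t'$ and $\Phi_{t'}''$ are nonzero and coprime, for all $t$ and $t'$.
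\end{enumerate}
\end{lemma}
\begin{proof}
For a map $h$ of rank $k$, the condition $Uh=0$ has codimension $ke$.

(i) Suppose $h$ has rank $k\geq1$. Let $J'\subset J^\circ$ be minimal with $\ker h\subset V_1\otimes J'$. By (Q3), $J'$ has codimension at most $(k-1)/p$. The component of $\psi$ in $\Sym^2V_2$ vanishes on $J'$. The kernel of $h$ depends on at most $s^6$ parameters. So the maps $h$ of rank $k$ form a set of dimension at most
\[
\tfrac{k-1}{p}\dim\Sym^2V_2+s^3d+2+s^6\leq(k-1)e+o(d^2)<ke.
\]

(ii) Call an element of $W_t'$ or $W_t''$ \emph{small} if its component in $\Sym^2V_2$ is zero. The small elements form a space of dimension at most $sd+1$, so the $U$ that kill a nonzero one have codimension at least two. All other elements have rank $p$, and up to scalars they depend on $pe-1$ parameters. Hence the determinants are nonzero.

Suppose $U$ kills non-small elements $h\in W_t'$ and $h'\in W_{t'}''$ whose images meet in dimension $j$. We show that such $U$ have codimension at least two. For $j=0$ there are $2pe$ conditions and $2pe-2$ parameters. For $0<j<p$ there are at least $(p+1)e$ conditions. There are only $pe+O(sd)$ parameters, because one value $h'(x)$ with $x\neq0$ determines $h'$ up to a small element. For $j=p$, project the common image to $V_1\otimes\Sym^2V_2$. This projection is injective on it, and gives $P_t\otimes q=P_{t'}\otimes q'$ for the components $q,q'$ of $h,h'$. So $t=t'$ and $h'$ is proportional to $h$. Then $h\in R_2$, which leaves $pe-2$ parameters against $pe$ conditions.
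\end{proof}

For $\beta:J\rightarrow\Bbbk^e$ and a surjection $U:R_3\rightarrow\Bbbk^e$ consider the ideal of colength $n$
\[
I(\beta,U)=\ker\big(\beta+U:J\oplus S_3\rightarrow\Bbbk^e\big)+S_{\geq4}.
\]
Let $Z\subset H$ be the closure of the set of all $\GL(V)$-translates of these ideals. They are supported at the origin, so $Z$ is projective. It is irreducible of dimension
\[
m=\dim(\GL(V)\cdot J)+e(\kappa+\dim R_3-e).
\]

Choose a complement $C$ of $\Syz$ in $V\otimes J^\circ$, and put $C'=C\oplus\bigoplus_tV\otimes\gamma_t$. Extend $\rho_j$ to $V\otimes J$ by zero on $C'$. Choose a projection $\pi:S_2\rightarrow J$ and define
\[
\widetilde\rho_j:\wedge^2V\otimes V\rightarrow S_3,\qquad(x\wedge y)\otimes z\mapsto\rho_j\big(y\otimes\pi(xz)-x\otimes\pi(yz)\big).
\]
Composing with $S/I\rightarrow V$ and $S_3\rightarrow S/I$ turns $\widetilde\rho_j$ into a vector $o_j$ in the fiber of $\cC$ at $I=I(\beta,U)$. Put
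\[
\lambda=\prod_{t=1}^T\Big(-\frac{\Phi_t'(U)}{\Phi_t''(U)}\Big).
\]

\begin{proposition}\label{prop-component}
$Z$ is an irreducible component of $H$. At $I(\beta,U)$, for general $(\beta,U)$, every local section $\xi$ of $\cH_1$ satisfies $\xi(o_0)+\lambda^w\xi(o_1)=0$, and some $\xi$ has $\xi(o_0)\neq0$.
\end{proposition}
\begin{proof}
\textsc{Step 1}: \emph{At $I=I(0,U)$ the tangent space of $H$ has dimension at most $m+1$.}

By Proposition \ref{prop-tnt}, the negative part of $\Hom_S(I,S/I)$ has dimension $d$, which accounts for the factor $\mathbb{A}^d$. The positive part has dimension at most $\kappa e$. The maps of degree zero that vanish on $J$ contribute $e(\dim R_3-e)$.

Let $\psi:J\rightarrow R_2$ be the restriction of a map of degree zero. Then $U\dd\psi=0$. By Lemma \ref{lem-generic}(i) and (Q4), after subtracting a derivation we have $\psi=\sum\dot a_i\partial_i$ on $J^\circ$. The syzygies involving $\gamma_t$ give
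\begin{equation}\label{eq-chain}
U\circ\big(\psi(\gamma_t)+\dot a_{t-1}h_{t,t-1}+\dot a_th_{t,t}\big)=0\quad\mbox{in }\Hom(P_t,\Bbbk^e).
\end{equation}
Since $\Phi_t''(U)\neq0$, this determines $\psi(\gamma_t)$ and $\dot a_t=-\dot a_{t-1}\Phi_t'/\Phi_t''$ from $\dot a_{t-1}$. So $\psi$ is determined by $\dot a_0$, as required. Note that $\dot a_T=\lambda\dot a_0$.

\textsc{Step 2}: \emph{At $I(0,U)$ the vectors $o_0,o_1$ are independent modulo the image of $\dd\mathsf{s}$.}

Suppose $k_0o_0+k_1o_1$ is the image of a tangent vector of $\cN$, which we may take of degree zero, and put $\rho=k_0\rho_0+k_1\rho_1$. The tangent vector is a graded cyclic module over $\Bbbk[\eps]/(\eps^2)$ whose generator is killed by the commutators. So its part of degree two is $S_2/J_\eps$, where $J_\eps$ is given by some $\psi:J\rightarrow R_2$. The multiplication $G$ from $V\otimes S_2$ to the part of degree three kills $V\otimes J_\eps$. Our assumption on the commutators says that $G+\eps U\rho\circ(1\otimes\pi)$ factors through $S_3$. Evaluating on the lifts of $\Syz$ to $V\otimes J_\eps$ gives $U\dd\psi=U\rho$. By Lemma \ref{lem-generic}(i) and (Q4), $k_0=k_1=0$.

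\textsc{Step 3}: \emph{There is a formal arc in $\cN$ through $I(\beta,U)$ on which $\mathsf{s}=\eps^w(o_0+\lambda^wo_1)+O(\eps^{w+1})$.}

We deform the $a_i$, the $\gamma_t\in S_2$ and $U\in\Hom(S_3,\Bbbk^e)$ over $\Bbbk[[\eps]]$. The first two give a map $\jmath_\eps:J\rightarrow S_2[[\eps]]$. Put $F(x\otimes q)=U_\eps(x\jmath_\eps(q))$ on $V\otimes J$, and consider the equation $F|_{C'}=0$. By (Q1) the kernel of $C'\rightarrow S_3$ is $\bigoplus_tP_t$. On this kernel the linearized equation is the system (\ref{eq-chain}), which is surjective. On a complement of the kernel we can vary $U$ freely. So the equation defines a smooth formal scheme, and it has a solution with $a_0=\eps+O(\eps^2)$ and $a_T=\lambda\eps+O(\eps^2)$. By (\ref{eq-rho}), $F=\eps^wU(\rho_0+\lambda^w\rho_1)+O(\eps^{w+1})$.

Let $\pi_\eps$ be the left inverse of $\jmath_\eps$ with kernel $\ker\pi$. Let $x\in V$ act on $(\Bbbk\oplus V\oplus\ker\pi\oplus\Bbbk^e)[[\eps]]$ by
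\[
x\cdot1=x,\quad x\cdot z=\big(xz-\jmath_\eps\pi_\eps(xz)\big)+\beta\pi_\eps(xz),\quad x\cdot q=U_\eps(xq),\quad x\cdot\Bbbk^e=0,
\]
for $z\in V$ and $q\in\ker\pi$. The only nonzero commutators are $[x,y]z=F(y\otimes\pi_\eps(xz)-x\otimes\pi_\eps(yz))$. This is the required arc.

\textsc{Step 4}: Put $c=\dim\cN-m$. By Steps 1 and 2 and semicontinuity, at a general $I(\beta,U)$ we have
\begin{equation}\label{eq-ranks}
\mathrm{rank}\,\dd\mathsf{s}\geq c-1,\qquad\dim\big(\mathrm{im}\,\dd\mathsf{s}+\langle o_0,o_1\rangle\big)\geq c+1.
\end{equation}
Let $\Omega$ be the subspace of the fiber of $\cC$ annihilated by all local sections of $\cH_1$. Its dimension is the minimal number of local equations of $H$ in $\cN$. By the first inequality, $H$ lies locally in a smooth variety of dimension $m+1$, in which $Z$ is a divisor. Since our point is general on $Z$, one more equation suffices, and $\dim\Omega\leq c$.

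A syzygy of $\mathsf{s}$ kills the leading coefficient of $\mathsf{s}$ along any arc. So $\Omega$ contains $\mathrm{im}\,\dd\mathsf{s}$ and $o_0+\lambda^wo_1$. The second inequality of (\ref{eq-ranks}) now gives $\dim\Omega=c$ and $o_0\notin\Omega$. In particular the last equation is needed, so $Z$ is a component.
\end{proof}

\section{Positivity and the nonvanishing theorem}\label{sec-positivity}
Let $Y$ be a smooth projective birational model of the $\GL(V)$-orbit of $(P_1,\dots,P_T)$ in $\mathrm{Gr}(p,V)^T$. By (Q6) we can choose it so that the translates of $P_t$, $J$ and $VJ$ extend to subbundles $\cP_t$, $\cJ$ and $\cJ_3$ of the trivial bundles with fibers $V$, $S_2$ and $S_3$. Put $\cR_2=S_2/\cJ$ and $\cR_3=S_3/\cJ_3$.

Let $\overline Z\rightarrow Y$ be the Grassmann bundle of rank $e$ quotients $\cU$ of $\cJ\oplus\cR_3$, and $\overline Z_0\subset\overline Z$ the locus of quotients of $\cR_3$. The formula for $I(\beta,U)$ defines a surjective morphism $f:\overline Z\rightarrow Z$, which is generically finite by (Q6). Put
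\[
\Theta=-\sum_tc_1(\cP_t),\qquad B=c_1(f^*\cB)=c_1(\cU)-c_1(\cJ).
\]
The class $\Theta$ is globally generated and big on $Y$.

\begin{lemma}\label{lem-g}
There is a generically invertible map $g:V\otimes\cO_Y\rightarrow V\otimes\cO_Y(p\Theta)$ which generically carries each $P_t$ to $\cP_t$, and hence $J$ to $\cJ$.
\end{lemma}
\begin{proof}
Let $\mathcal{Q}$ be the kernel of $\mathrm{End}(V)\otimes\cO_Y\rightarrow\bigoplus_t\sHom(P_t,V/\cP_t)$. The target is globally generated with first Chern class $p\Theta$. So the cokernel has an effective first Chern class, namely $p\Theta+c_1(\mathcal{Q})$. This gives a nonzero section of $\det\mathcal{Q}(p\Theta)\subset\wedge^{\mathrm{rank}\,\mathcal{Q}}\mathrm{End}(V)\otimes\cO_Y(p\Theta)$. Its contractions with constant covectors are sections of $\mathcal{Q}(p\Theta)$ that span the generic fiber. Take a general linear combination of them.
\end{proof}

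Over the open set where $g$ is invertible, we use it to transport $\Phi_t'$, $\lambda$ and $o_j$ to $\overline Z$. Let $D_t$ be the closure of the zero divisor of $\Phi_t'$, and put $D=\sum_tD_t$.

The scalars act on $\overline Z$ over $Y$ and fix $\overline Z_0$. For divisor classes on $\overline Z$, write $A\preceq A'$ if $A'-A$ is represented by an effective divisor that is invariant under scalars and does not contain $\overline Z_0$. Every effective divisor from $Y$ qualifies. The maps $\wedge^eS_3\rightarrow\det\cU$ and $g:J\rightarrow\cJ(2p\Theta)$ show that
\begin{equation}\label{eq-easy}
0\preceq c_1(\cU),\qquad0\preceq-c_1(\cJ)\preceq2\kappa p\Theta.
\end{equation}

\begin{proposition}\label{prop-big}
$B+\Theta\preceq D$.
\end{proposition}
\begin{proof}
Let $\chi\in H^0(Y,\cO(sp\Theta))$ be a nonzero maximal minor of $g|_{V_1}$. Since $h_{t,t-1}$ takes values in the image of $\Sym^3V_1$, the map $\chi\,g\,h_{t,t-1}\,g^{-1}$ is a regular section of $\sHom(\cP_t,\cR_3)((s+2)p\Theta)$. Consider the determinant of the resulting map
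\begin{equation}\label{eq-det}
\cR_2\oplus\cO(-(s+2)p\Theta)\rightarrow\sHom(\cP_t,\cU).
\end{equation}
Its divisor is $D_t+G_t$ with $G_t$ pulled back from $Y$, and its class is
\[
pc_1(\cU)-ec_1(\cP_t)+c_1(\cJ)+(s+2)p\Theta.
\]
We claim that
\begin{equation}\label{eq-vertical}
G_t\leq8psd\,\mathrm{div}(\chi).
\end{equation}
Granting this, we sum over $t$ and use (\ref{eq-easy}) to get
\[
B+\big(e-8p^2s^2dT-2\kappa p(T+1)\big)\Theta\preceq D.
\]
The coefficient of $\Theta$ is $e-O(d^{7/4})\geq1$, which proves the proposition.

To prove (\ref{eq-vertical}), put $e_2=2sd$ and $e_1=e-e_2$. Choose a subspace $Q\subset\Sym^2V_2$ of dimension $pe_1$, and a complement of it. This gives decompositions $R_2=Q\oplus R_2'$ and $R_3=(V_1\otimes Q)\oplus R_3'$. The space $R_2'\oplus\Bbbk h_{t,t-1}$ has dimension $pe_2$ and lies in $\Hom(P_t,R_3')$. The first count in the proof of Lemma \ref{lem-generic}(ii) applies to it, since $e_2>sd+1$. So there is a map $U_2:R_3\rightarrow R_3'\rightarrow\Bbbk^{e_2}$ which induces an isomorphism
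\begin{equation}\label{eq-rest}
R_2'\oplus\Bbbk h_{t,t-1}\cong\Hom(P_t,\Bbbk^{e_2}).
\end{equation}

Now work over the local ring $O$ of a prime divisor of $Y$, and trivialize $\cO(\Theta)$. Let $\overline V_1\subset V\otimes O$ be the saturation of $g(V_1\otimes O)$. Let $g'$ agree with $g$ on $V_1$ and map $V_2\otimes O$ isomorphically onto a complement of $\overline V_1$. Then $\chi g'^{-1}$ is integral. The two decompositions, transported by $g'$, extend over $O$ to
\[
\cR_2=g'Q\oplus\cR_2',\qquad\cR_3=(\overline V_1\otimes g'Q)\oplus\cR_3'.
\]

The determinant of (\ref{eq-det}) is a polynomial function on $\Hom(\cR_3,O^e)$. The multiplicity of $G_t$ is at most the valuation of any one of its values. We evaluate it at the sum of two maps. The first, $\overline V_1\otimes g'Q\rightarrow O^{e_1}$, is defined by a retraction $\overline V_1\rightarrow\cP_t$ and an isomorphism $g'Q\cong\Hom(\cP_t,O^{e_1})$. The second is $\chi^3U_2g'^{-1}:\cR_3'\rightarrow O^{e_2}$. Then (\ref{eq-det}) is block diagonal, and its first block is invertible. By (\ref{eq-rest}) the image of the second block contains $\chi^4\Hom(\cP_t,O^{e_2})$. So the determinant divides $\chi^{4pe_2}$, which is (\ref{eq-vertical}).
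\end{proof}

Let $\ell=d+2\dim R_2+3e$ be the degree of the fibers of $\det\cB$ along $f(\overline Z_0)$.

\begin{proposition}\label{prop-section}
Put $j=w/2$. There is a nonzero map $\sigma:\cH_1\otimes(\det\cB)^j\rightarrow\omega_Z$ which is homogeneous of degree $-\kappa e-j\ell$.
\end{proposition}
\begin{proof}
The maps $(\det g)^3g\widetilde\rho_kg^{-1}$, $k=0,1$, define regular sections of $f^*\cC(3dp\Theta)$ of degree zero. Pairing with them gives maps $\sigma_k:f^*\cH_1\rightarrow\cO(3dp\Theta)$. By Proposition \ref{prop-component}, $\sigma_0\neq0$ and $\sigma_0=-\lambda^w\sigma_1$. By Lemma \ref{lem-generic}(ii), the zero divisor of $\lambda$ contains $D$. Hence $\sigma_0$ takes values in $\cO(3dp\Theta-wD)$.

General sections of $\Theta$ define a generically finite morphism $Y\rightarrow\mathbb{P}^{\dim Y}$, so $K_Y+(\dim Y+1)\Theta$ is effective. The class $c_1(\cR_3)$ is also effective, and
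\[
K_{\overline Z}=K_Y+ec_1(\cJ\oplus\cR_3)-\mathrm{rank}(\cJ\oplus\cR_3)\,c_1(\cU).
\]
Thus $-d^3(B+\Theta)\preceq K_{\overline Z}$. Since $j\geq d^3+3dp+s^{2p}$ for large $d$, Proposition \ref{prop-big} gives
\[
3dp\Theta-wD\preceq K_{\overline Z}-jB-s^{2p}\Theta.
\]

The points of a general fiber of $f$ have distinct tuples $(\cP_t)_t$, and by (Q6) each $\cP_t$ takes at most $s^{2p}$ values on the fiber. So some section of $s^{2p}\Theta$ vanishes at all points of this fiber but one. Multiplying $\sigma_0$ by this section and by the section given by the last inequality, we get a map $f^*(\cH_1\otimes(\det\cB)^j)\rightarrow\omega_{\overline Z}$ which is nonzero at exactly one point of the fiber. Its composite $\sigma$ with the trace $f_*\omega_{\overline Z}\rightarrow\omega_Z$ is therefore nonzero.

We have multiplied $\sigma_0$ by a rational section of $\omega_{\overline Z}(-jB-3dp\Theta)$ whose divisor is invariant under scalars and does not contain $\overline Z_0$. Such a section is homogeneous. Its degree is that of the fiber at a general point of $\overline Z_0$, which is $-\kappa e-j\ell$.
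\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $r=\lfloor2^{d^{1/5}}\rfloor$ and $\cF=S_\alpha\cB$, with $n$ as in Section \ref{sec-component}. A highest weight vector of degree $k$ in a representation of $\GL(V)$ has weight at least $k+k/d$. If it is not $\mathrm{SL}(V)$-invariant, its weight is at least $k+(k+1)/d$.

Replace $\sigma$ by a highest weight vector of the same degree. The Pl\"ucker sections of $\det\cB$ of degree $\ell$ separate the points of $f(\overline Z_0)$, and $\mathrm{SL}(V)$ moves these points. So $H^0(Z,\det\cB)$ contains a highest weight vector $\varpi$ of degree $\ell$ which is not $\mathrm{SL}(V)$-invariant. The bundle $\cF^\vee\otimes(\det\cB)^r$ is a polynomial Schur functor of $\cB$, and $\cB$ is generated by $S$. So it has a section $\varphi$ of nonnegative weight which is nonzero on $Z$.

Since $\omega_Z$ is torsion free, $\sigma\varpi^{j-r}\varphi$ is a nonzero element of $\Hom(\cH_1\otimes\cF,\omega_Z)$. Its weight is at least
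\[
\frac{j-r}{d}-2(\kappa e+r\ell).
\]
As $j=2^{\lfloor d^{1/4}\rfloor-1}$, this exceeds $d^2n^3+2rn^2$ for large $d$. By Proposition \ref{prop-criterion}, $H^i(\Hilb^n(\mathbb{A}^d),S_\alpha\cO^{[n]})\neq0$ for $i=m-2>0$. The support of this module in $\Sym^n(\mathbb{A}^d)$ is closed and stable under scalars, so it contains the cycle $n[0]$.

Now let $n'\geq n$, and let $X$ be any smooth quasi-projective variety of dimension $d$. Consider a cycle $n[x_0]+[x_1]+\dots+[x_{n'-n}]$ with distinct $x_k$. \'Etale locally near this cycle, $\mu$ is the product of the Hilbert--Chow morphism of $\Hilb^n(\mathbb{A}^d)$ near $n[0]$ with a smooth variety, and $\cO^{[n']}=\cO^{[n]}\oplus\cO^{n'-n}$. For $\alpha\in\mathbb{Z}^{n'}$, the bundle $S_\alpha\cO^{[n']}$ then has $S_{(\alpha_1,\dots,\alpha_n)}\cO^{[n]}$ as a direct summand. Hence
\begin{equation}\label{eq-local}
R^i\mu_*S_\alpha\cO^{[n']}\neq0\quad\mbox{on }\Sym^{n'}(X)
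\end{equation}
whenever all $|\alpha_k|\leq r$. The case $X=\mathbb{A}^d$ is the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-main}]
Locally on $\Sym^n(X)$ we may trivialize $K$ and $L$. So (i) follows from (\ref{eq-local}).

For (ii), the sheaf $\sHom(\wedge^nK^{[n]},\wedge^nL^{[n]})$ is the pullback of the line bundle on $\Sym^n(X)$ induced by $K^\vee\otimes L$. By (i) and Serre's theorems it has nonzero $H^{i(d)}$. The right side of (\ref{eq-krug}) is $S^nH^*(K^\vee\otimes L)$, which lies in degree zero.

For (iii), take the least $n$ such that $\cO\rightarrow R\mu_*\cO$ is not an isomorphism. By the local product structure, its cone is supported on the diagonal $X\subset\Sym^n(X)$. The highest cohomology sheaf of the cone is an iterated extension of translation equivariant sheaves on $X$, and these are trivial bundles. So it has nonzero $H^d$, and the cone has nonzero hypercohomology. Thus $\mu^*:S^nH^*(\cO_X)\rightarrow H^*(\Hilb^n(X),\cO)$ is not bijective. It is injective, as one sees by pulling back to a resolution of the smoothable component, because $\Sym^n(X)$ has rational singularities. So the two sides have different dimensions.
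\end{proof}

\appendix
\section{Negative tangents}\label{sec-tnt}
We keep the notation of Section \ref{sec-component}, and put $I=I(0,U)$ and $A=S/I$.

\begin{proposition}\label{prop-tnt}
For general $U$, the space $\Hom_S(I,A)_{<0}$ is spanned by the $d$ partial derivatives.
\end{proposition}
\begin{proof}
By semicontinuity it suffices to find one such surjection $U$. Grade $V=\bigoplus V^{(a)}$ by $\mathbb{Z}/9p$, with summands whose dimensions differ by at most one, so that $V_1\subset V^{(0)}$ and $V_2$ is graded. We call this grading the \emph{class}, and write $|x|$ for the class of $x$. All linear forms below are homogeneous for it. A bounded number of general ones can be taken as polynomial variables of $R$, since they are independent modulo $V_1$.

Let $U$ be the sum of general quotients of the parts of $R_3$ of class $1$ and $4$, of dimensions $\lfloor e/2\rfloor$ and $\lceil e/2\rceil$. Then every cubic of class outside $\{1,4\}$ lies in $I$. Each class in $R_2$ has dimension at most $d^2/9p+O(d)$, and $e/2\sim d^2/4p$. So we have:
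\begin{enumerate}
\item[(a)] For general $x,y$, the map $U$ is injective on the parts of $xR_2+yR_2$ of class $1$ and $4$.
\item[(b)] If $a+b+c\in\{1,4\}$, then $V^{(a)}V^{(b)}V^{(c)}$ maps onto the part of $A_3$ of this class.
\end{enumerate}

Let $\phi:I\rightarrow A$ have degree $-1$ and class $\tau$. Call the linear forms of class $-\tau$ \emph{exceptional}, and let $V'$ be the sum of the other classes of $V$. By (a), no nonzero element of $A_2$ is killed by $V'$. In particular the socle of $A$ is $A_3$.

We claim that $\phi(xq)\in xR_1$ if $x\in V'$ is general and $q$ is a quadric with $|xq|\notin\{1,4\}$. Since $\tau+|x|\neq0$, there is $c\in\{1,4\}$ with $c-\tau-|x|\notin\{1,4\}$. Take a general $y$ with $|xyq|+\tau=c$. Then $yq\in I$ and $y\phi(xq)=x\phi(yq)$. By (a) this equality holds in $R_3$, and the claim follows.

Let $F_k\subset S_4$ be spanned by the products with at most $k$ exceptional factors. Among any four linear forms there are three whose product has class outside $\{1,4\}$, because the classes of the four triple products add up to a multiple of $3$. If the three forms are general in $V'$, the value of $\phi$ on their product is a quadric divisible by each of them, hence zero. So $\phi(F_0)=0$, and therefore $\phi$ vanishes on $I\cap\Sym^3V'$.

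Choose classes $a,b\neq-\tau$ with $a+b-\tau\notin\{1,4\}$. By (b), $V^{(a)}V^{(b)}V'$ maps onto $A_3$. So for exceptional $z$, the map $q\mapsto\phi(zq)$ on $\Sym^3V'$ descends to an endomorphism of $A_3$. For general $x\in V^{(a)}$ and $x'\in V^{(b)}$, the claim shows that $\phi(zxx')$ is a multiple of $xx'$. Hence the endomorphism acts by a scalar on $xx'V'$. It has finitely many eigenvalues, so this scalar is the same for a dense set of pairs $(x,x')$. Thus the endomorphism is a scalar, which depends linearly on $z$. After subtracting the corresponding partial derivative from $\phi$, we have $\phi(F_1)=0$.

Suppose $\phi(F_k)=0$ with $k\geq1$. A cubic $q$ with at most $k$ exceptional factors can be written as $q'+q''$ with $q'\in I$ and $q''\in\Sym^3V'$. Then $V'\phi(q')=0$, so $\phi(q')=0$. Hence $\phi(zq)=z\phi(q')+\phi(zq'')=0$ for exceptional $z$, and $\phi(F_{k+1})=0$. By induction $\phi(S_4)=0$. Since the socle is $A_3$, it follows that $\phi=0$.

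Finally let $\phi$ have degree $-k\leq-2$, and let $x$ be general. By induction on $k$, the map $x\phi$ is a partial derivative, possibly zero. A nonzero partial derivative maps $S_4$ onto $A_3$, whereas $xA_2\neq A_3$ by (a). So $x\phi=0$, and $\phi$ takes values in $A_3$. Since $I_{3+k}=VI_{2+k}$, we get $\phi=0$.
\end{proof}

\begin{thebibliography}{Kru18}
\bibitem[Erc26]{Erc26} E. Ercan, Counterexamples to Haiman's conjectures in every dimension greater than two, arXiv:2611.41207.
\bibitem[GM26]{GM26} M. Ga{\l}\c{a}zka and M. Micha{\l}ek, Non-Gorenstein singularities of the smoothable component of the Hilbert scheme, arXiv:2612.28277.
\bibitem[Hai02]{Hai02} M. Haiman, Vanishing theorems and character formulas for the Hilbert scheme of points in the plane, Invent. Math. 149 (2002).
\bibitem[Hu21]{Hu21} X. Hu, An inclusion-exclusion principle for tautological sheaves on Hilbert schemes of points, arXiv:2101.05179.
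\bibitem[Hu25]{Hu25} X. Hu, On singular Hilbert schemes of points: Local structures and tautological sheaves, \'Epijournal G\'eom. Alg\'ebrique 9 (2025), Article 15.
\bibitem[IE78]{IE78} A. Iarrobino and J. Emsalem, Some zero-dimensional generic singularities; finite algebras having small tangent space, Compositio Math. 36 (1978).
\bibitem[Jel19]{Jel19} J. Jelisiejew, Elementary components of Hilbert schemes of points, J. London Math. Soc. 100 (2019).
\bibitem[Jel20]{Jel20} J. Jelisiejew, Pathologies on the Hilbert scheme of points, Invent. Math. 220 (2020).
\bibitem[Jel24]{Jel24} J. Jelisiejew, Generically nonreduced components of Hilbert schemes on fourfolds, Rend. Sem. Mat. Univ. Politec. Torino 82 (2024).
\bibitem[Kle67]{Kle67} S. Kleiman, On the vanishing of $H^n(X,F)$ for an $n$-dimensional variety, Proc. Amer. Math. Soc. 18 (1967).
\bibitem[Kru18]{Kru18} A. Krug, Remarks on the derived McKay correspondence for Hilbert schemes of points and tautological bundles, Math. Ann. 371 (2018).
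\bibitem[Rei05]{Rei05} M. Reineke, Cohomology of noncommutative Hilbert schemes, Algebr. Represent. Theory 8 (2005).
\bibitem[Sca09]{Sca09} L. Scala, Cohomology of the Hilbert scheme of points on a surface with values in representations of tautological bundles, Duke Math. J. 150 (2009).
\bibitem[Tel00]{Tel00} C. Teleman, The quantization conjecture revisited, Ann. of Math. 152 (2000).
\bibitem[Vak06]{Vak06} R. Vakil, Murphy's law in algebraic geometry: badly-behaved deformation spaces, Invent. Math. 164 (2006).
\bibitem[WZ14]{WZ14} Z. Wang and J. Zhou, Tautological sheaves on Hilbert schemes of points, J. Algebraic Geom. 23 (2014).
\end{thebibliography}

\end{document}
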